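\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[american]{babel}
\usepackage{hyperref}

\title{A sharp bound for the number of intrinsic Delaunay flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hrm}{\operatorname{\mathit{hrm}}}
\newcommand{\flp}{\operatorname{\mathit{flp}}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
  Bobenko and Springborn used Musin's harmonic index $\hrm$ to show that the
  edge flipping algorithm terminates on piecewise flat surfaces. We prove that
  the harmonic index also bounds the number of steps
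  (Theorem~\ref{t.main}). Starting from a triangulation $T$ with $N$
  triangles, the algorithm makes at most $\frac{\pi}{8}\hrm(T)-\frac52N$ flips,
  on every surface and in every order. For each $N$ the integer part of this
  number is attained. If all angles of $T$ are at least $\theta$, there are at
  most $\frac N2(\frac{\pi}{\theta}-3)$ flips, and this is sharp as well. The
  first bound comes from a finer one, a sum over the triangles whose summand
  cannot be lowered for any shape of triangle. As a consequence, the intrinsic
  Laplace-Beltrami operator of a simplicial surface can be computed in time
  linear in the trace of its cotan Laplacian.
\end{abstract}

\section{The harmonic index and the number of flips}
\label{s.index}

Let $S$ be a compact \emph{piecewise flat (PF) surface}, that is, a surface
glued from finitely many Euclidean triangles. It may have boundary and need not
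be orientable. Let $T$ be a triangulation of $S$ by $N$ Euclidean triangles,
with vertex set $V$. As in~\cite{BS}, loops, multiple edges and triangles glued
to themselves are allowed. An interior edge is \emph{locally Delaunay} if the
two angles opposite to it add up to at most $\pi$. The \emph{edge flipping
algorithm} picks an interior edge which is not locally Delaunay, replaces it by
the other diagonal of the quadrilateral formed by its two triangles, and repeats
this as long as possible. We call each such step a \emph{Delaunay flip}. The
output is an intrinsic Delaunay triangulation, on which Bobenko and
Springborn~\cite{BS} base their discrete Laplace-Beltrami operator.

Musin's \emph{harmonic index}~\cite{Mu} of a triangle $t$ with sides $a,b,c$,
area $A$ and angles $\alpha_1,\alpha_2,\alpha_3$ is
\begin{equation*}
  \hrm(t)=\frac{a^2+b^2+c^2}{A}=4\,(\cot\alpha_1+\cot\alpha_2+\cot\alpha_3),
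\end{equation*}
and $\hrm(T)$ is the sum over all triangles. Termination of the algorithm on PF
surfaces was claimed by Rivin~\cite{Riv} and proved by Indermitte
\textit{et~al.}~\cite{ILTC}. Bobenko and Springborn gave a second proof. They
deduced from Rippa's Theorem~\cite{R} that Delaunay flips lower the harmonic
index, and they showed that only finitely many triangulations have harmonic
index below a given value.

This leaves the \emph{number} of flips open, for two reasons.

\emph{1.~A flip may lower the harmonic index by an arbitrarily small amount.}
This happens when the four vertices are nearly concyclic. So the length of a run
cannot be estimated by the total decrease. Nor can it be estimated by $N$ alone,
since a surface may have infinitely many triangulations on the same vertices.

\emph{2.~The published bounds apply to special surfaces.} For $n$ points in the
plane, Lawson's algorithm~\cite{La} makes $O(n^2)$ flips, and this order can be
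necessary~\cite{HNU}. Cheng and Jin~\cite{CJ} showed that linearly many flips
suffice in the plane if the angles are bounded below by a constant. For flat
tori, Despr\'e, Schlenker and Teillaud~\cite{DST} gave a bound which
Dubois~\cite{Du1} improved to $Cn^2L$, where $L$ is the length of the longest
edge and $C$ depends on the torus. We know of no published estimate that holds
uniformly for all PF surfaces.

We show that the harmonic index bounds the number of flips nevertheless, and we
determine the best constants.

\begin{theorem}
  \label{t.main}
  Let $T$ be a triangulation of a compact PF surface with $N$ triangles. Every
  sequence of Delaunay flips starting from $T$ has length at most
  \begin{equation}
    \label{e.main}
    \frac{\pi}{8}\,\hrm(T)-\frac52\,N.
  \end{equation}
  For every $N\geq1$ there is a triangulated convex polygon, and for every even
  $N$ a triangulated PF sphere, with a sequence of Delaunay flips whose length
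  is the integer part of~\eqref{e.main}.
\end{theorem}

\begin{theorem}
  \label{t.angle}
  If $\theta$ is the smallest angle of $T$, then every sequence of Delaunay
  flips starting from $T$ has length at most
  \begin{equation}
    \label{e.angle}
    \frac N2\Big(\frac{\pi}{\theta}-3\Big).
  \end{equation}
  The examples of Theorem~\ref{t.main} can be chosen to attain the integer part
  of this number too.
\end{theorem}

In these examples the number of flips is quadratic in $N$. Hence the constant
$\frac\pi8$ cannot be lowered, whatever multiple of $N$ is added.
Theorem~\ref{t.angle} is a sharp form of the planar result of Cheng and Jin,
valid on all PF surfaces. Theorem~\ref{t.main} needs no lower bound on the
angles: the number of flips is linear in $N$ as soon as the \emph{average}
harmonic index of the triangles is bounded.

The key idea is to count the new edges by the angles they occupy. Edges which
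leave the same vertex, even at different times, are separated by angles of the
\emph{initial} triangulation. This limits the number of edges that can pass
through one corner of $T$ (Section~\ref{s.flips}). In Section~\ref{s.bound} we
divide each new edge between its two ends so that these limits add up without
loss. The examples are in Section~\ref{s.sharp}.

\section{Delaunay flips in piecewise flat surfaces}
\label{s.flips}

This section contains the geometric part of the proof. It rests on the classical
observation behind the max-min angle property of Delaunay
triangulations~\cite{La,Si}, which is the last statement of
Lemma~\ref{l.flip}. That a removed edge never returns is also well known. It is
usually proved by lifting to a paraboloid or a sphere, see~\cite{DST}; here it
will follow from angles alone. We use neither Rippa's Theorem nor the
termination of the algorithm.

\begin{lemma}
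  \label{l.flip}
  The two triangles at an edge which is not locally Delaunay are distinct and
  form a strictly convex quadrilateral $Q$. After the flip, the angles opposite
  the new edge add up to less than $\pi$, and the angle opposite each side of
  $Q$ has increased.
\end{lemma}

\begin{proof}
  Two angles of one triangle add up to less than $\pi$, so the triangles are
  distinct (compare~\cite[Sec.~2]{BS}). Unfold them to triangles $pqa$ and $pqb$
  in the plane. The angles of $Q$ at $a$ and $b$ add up to more than $\pi$, so
  those at $p$ and $q$ add up to less than $\pi$. This gives convexity and the
  claim about the new edge $ab$. The point $b$ lies inside the circumcircle of
  $pqa$, on the same side of the line $pa$ as $q$. Hence
  $\angle pba>\angle pqa$. The other three sides are treated in the same way.
\end{proof}

\begin{definition}
  A \emph{Delaunay sequence} of length $k$ is a sequence of triangulations
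  $T_0,\ldots,T_k$ in which each $T_i$ arises from $T_{i-1}$ by a Delaunay flip.
  The edges inserted by these flips are the \emph{new edges}. They are counted
  once for each flip, so there are $2k$ oriented new edges.
\end{definition}

A \emph{corner} $c$ is one of the three angular sectors of a triangle. We write
$\gamma(c)$ for its angle and $\alpha(c)$, $\beta(c)$ for the other two angles
of the triangle. Call a function $h:[0,\infty)\to\R$ \emph{admissible} if it is
concave, $h(0)=0$, and the right derivative $h'(0)$ is finite. Put
\begin{equation*}
  \delta h(\alpha,\beta)=h(\alpha)+h(\beta)-h(\alpha+\beta),
  \qquad
  \delta h(c)=\delta h\big(\alpha(c),\beta(c)\big).
\end{equation*}
By concavity, $\delta h$ is non-negative and non-decreasing in each variable,
and $h(x)\leq h'(0)\,x$.

\begin{proposition}[packing inequality]
  \label{p.packing}
  Let $T_0,\ldots,T_k$ be a Delaunay sequence on a compact PF surface. Every
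  oriented new edge starts and ends in the interior of a corner of $T_0$. Let
  $c$ be a corner of $T_0$, and let $c_1,\ldots,c_r$ be the corners of $T_0$,
  listed with repetitions, in which the oriented new edges starting in $c$ end.
  Then for every admissible $h$,
  \begin{equation}
    \label{e.packing}
    \sum_{j=1}^r\delta h(c_j)\leq h'(0)\,\gamma(c)-h\big(\gamma(c)\big).
  \end{equation}
\end{proposition}

By a \emph{polygon} we mean a PF disk obtained by gluing Euclidean triangles in
the pattern of a tree. It need not embed in the plane.

\begin{proof}
  For polygons this is Lemma~\ref{l.polygon} below. In general, apply
  Lemma~\ref{l.unfold} to the corner $c$. By the polygon case, each oriented new
  edge starting in the closed sector $c$ starts in its interior and ends in the
  interior of a corner. The terms on the left of~\eqref{e.packing} are among the
  terms of the corresponding sum in the polygon. The remaining terms are
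  non-negative, and the right hand sides agree.
\end{proof}

\paragraph{Polygons.}
Let $T_0,\ldots,T_k$ be a Delaunay sequence on a polygon $P$, and label the
vertices $0,1,\ldots,n-1$ along the boundary. Combinatorially each $T_i$ is a
triangulation of a convex $n$-gon, so we may name edges and triangles by their
vertices. The \emph{interval} $[x,y]$ is the set of vertices from $x$ to $y$ in
the cyclic order, including $x$ and $y$.

\begin{definition}
  For an interval $I$, consider the triangles of $T_i$ which have exactly two
  vertices in $I$. Let $\Lambda_i(I)$ be the sum of their angles at the third
  vertex.
\end{definition}

\begin{lemma}
  \label{l.monotone}
  For every interval $I$, we have $\Lambda_{i-1}(I)\leq\Lambda_i(I)$.
\end{lemma}

\begin{proof}
  Only the two triangles in the quadrilateral $Q$ of the flip change. The
  vertices of $Q$ which lie in $I$ are consecutive around $Q$. If there are none,
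  one or four of them, $Q$ contributes nothing before and after the flip. If
  there are three, then for either diagonal $Q$ contributes its whole angle at
  the fourth vertex. If there are two, they are the ends of a side of $Q$, and
  $Q$ contributes the angle opposite this side. It increases by
  Lemma~\ref{l.flip}.
\end{proof}

\begin{lemma}
  \label{l.once}
  Once an edge $xy$ has been removed, no later flip inserts an edge between $x$
  and $y$.
\end{lemma}

\begin{proof}
  If $xy$ is an interior edge of $T_i$, then $\Lambda_i([x,y])+\Lambda_i([y,x])$
  is the sum of the two angles opposite $xy$. This is greater than $\pi$ just
  before $xy$ is removed, and less than $\pi$ just after $xy$ is inserted. By
  Lemma~\ref{l.monotone}, the second event cannot follow the first.
\end{proof}

So different new edges join different pairs of vertices, and none of these pairs
is an edge of $T_0$. If $0y$ is an edge of some $T_i$, let $\varphi(y)$ be the
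angle at the vertex $0$ from the boundary edge $01$ to the edge $0y$, measured
inside $P$. By Lemma~\ref{l.once} it does not depend on $i$.

\begin{lemma}
  \label{l.gap}
  Let $0<x<y\leq n-1$. If $0x$ is an edge of $T_i$ and $0y$ is an edge of $T_j$,
  then
  \begin{equation*}
    \varphi(y)-\varphi(x)\geq\Lambda_0([x,y])>0.
  \end{equation*}
\end{lemma}

\begin{proof}
  Reversing the orientation of $P$ if necessary, we may assume $i\leq j$. We
  claim that
  \begin{equation}
    \label{e.split}
    \Lambda_i([1,y])=\varphi(x)+\Lambda_i([x,y]).
  \end{equation}
  The edge $0x$ separates the triangles of $T_i$ with vertices in
  $\{0,\ldots,x\}$ from the others. A triangle of the first kind has exactly two
  vertices in $[1,y]$ if and only if $0$ is one of its vertices, and the angles
  of these triangles at $0$ add up to $\varphi(x)$. No triangle of the first kind
  has two vertices in $[x,y]$. A triangle of the second kind has the same
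  vertices in $[1,y]$ as in $[x,y]$. This proves~\eqref{e.split}. The same
  argument for the edge $0y$ of $T_j$ gives $\Lambda_j([1,y])=\varphi(y)$. Now
  Lemma~\ref{l.monotone}, used twice, yields
  \begin{equation*}
    \varphi(y)=\Lambda_j([1,y])\geq\Lambda_i([1,y])
    =\varphi(x)+\Lambda_i([x,y])\geq\varphi(x)+\Lambda_0([x,y]).
  \end{equation*}

  To see that $\Lambda_0([x,y])>0$, take an edge $uv$ of $T_0$ with
  $x\leq u<v\leq y$ and $v-u$ maximal. The adjacent triangle on the side of the
  vertex $0$ has its third vertex outside $[x,y]$.
\end{proof}

\begin{lemma}
  \label{l.polygon}
  Proposition~\ref{p.packing} holds for polygons.
\end{lemma}

\begin{proof}
  Lemma~\ref{l.gap} applies at every vertex. It shows that all edges which ever
  leave a vertex have distinct directions, ordered like their other endpoints.
  In particular, new edges start and end in the interior of corners of $T_0$.

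  Let $c$ be the corner at $0$ of the triangle $0uv$ of $T_0$, where $u<v$. Let
  $Y$ be the set of vertices $y$ with $u<y<v$ for which $0y$ is a new edge. By
  Lemma~\ref{l.once}, its elements correspond bijectively to the oriented new
  edges starting in $c$. For $y\in Y$, let $a_y$ be the smallest and $b_y$ the
  largest neighbor of $y$ in $T_0$. Since the edges of $T_0$ do not cross $0u$
  and $0v$,
  \begin{equation*}
    u\leq a_y<y<b_y\leq v.
  \end{equation*}
  In the order of the neighbors around $y$, the vertices $b_y$ and $a_y$ are
  consecutive and $0$ lies between them. So $a_yyb_y$ is a triangle of $T_0$,
  and the edge $0y$ ends in its corner at $y$. Let $\alpha_y$ and $\beta_y$ be
  the angles of this triangle at $a_y$ and $b_y$. If $y'\in Y$ is different from
  $y$ and $a_y<y'<b_y$, then $[a_{y'},b_{y'}]$ is contained in $[a_y,y]$ or in
  $[y,b_y]$, and therefore
  \begin{equation}
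    \label{e.nested}
    b_{y'}-a_{y'}<b_y-a_y.
  \end{equation}

  Draw the edges $0y$, $y\in Y$, one at a time in order of non-increasing
  $b_y-a_y$. (This need not be the order in which the algorithm creates them.)
  The edges drawn so far divide the sector $c$ into smaller sectors. Let $H$ be
  the sum of the values of $h$ on their angles. Initially $H=h(\gamma(c))$.

  Suppose that $0y$ is drawn into the sector between $0x$ and $0z$, where
  $x<y<z$. By~\eqref{e.nested}, no edge drawn earlier ends strictly between
  $a_y$ and $b_y$. So $x\leq a_y$ and $b_y\leq z$. The triangle $a_yyb_y$ thus
  has exactly two vertices in $[x,y]$ and exactly two in $[y,z]$, and
  Lemma~\ref{l.gap} gives
  \begin{equation*}
    \varphi(y)-\varphi(x)\geq\beta_y,\qquad \varphi(z)-\varphi(y)\geq\alpha_y.
  \end{equation*}
  Hence $H$ increases by
  \begin{equation*}
    \delta h\big(\varphi(z)-\varphi(y),\,\varphi(y)-\varphi(x)\big)
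    \geq\delta h(\alpha_y,\beta_y).
  \end{equation*}
  The angles of the sectors always add up to $\gamma(c)$, so at the end
  $H\leq h'(0)\,\gamma(c)$. This proves~\eqref{e.packing}.
\end{proof}

\paragraph{General surfaces.}
A Delaunay sequence on a surface can be unfolded around a given corner.

\begin{lemma}
  \label{l.unfold}
  Let $T_0,\ldots,T_k$ be a Delaunay sequence on $S$ and let $c$ be a corner of
  $T_0$. Then there are a polygon $P$, a Delaunay sequence $T'_0,\ldots,T'_l$ on
  $P$, a corner $c'$ of $T'_0$, and a map $P\to S$ with the following
  properties. The map takes each triangle of $T'_0$ isometrically to a triangle
  of $T_0$, and it takes $c'$ to $c$. The oriented new edges starting in the
  closed sector $c$ are the images of distinct oriented new edges starting in
  the closed sector $c'$.
\end{lemma}

\begin{proof}
  We may assume that $S$ is connected. Let $\tilde S$ be the universal cover of
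  $S\setminus V$. Each $T_i$ lifts to a decomposition $\tilde T_i$ of $\tilde S$
  into triangles without their vertices. The dual graph of $\tilde T_i$ is a
  deformation retract of $\tilde S$, hence a tree. Let $Q_i$ be the
  quadrilateral of the $i$-th flip. Its lifts have disjoint interiors, and
  $\tilde T_i$ arises from $\tilde T_{i-1}$ by flipping in all of them. In
  particular, each triangle of each $\tilde T_i$ is covered by finitely many
  triangles of $\tilde T_k$.

  Fix a lift $\tilde t$ of the triangle of $c$, and let $c'$ be its corner over
  $c$. An oriented new edge which starts in $c$ and is created by the $i$-th
  flip has a unique lift starting in $c'$. This lift is the new diagonal of a
  lift of $Q_i$. Choose a connected finite union $U_k$ of triangles of
  $\tilde T_k$ which contains $\tilde t$ and these finitely many quadrilaterals.
  For $i=k,\ldots,1$, let $U_{i-1}$ be the union of $U_i$ and all lifts of $Q_i$
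  whose interior meets $U_i$. Then $U_{i-1}$ is a connected finite union of
  triangles of $\tilde T_{i-1}$. The triangles of $U_0$ form a subtree of the
  dual tree. Filling in their vertices, we obtain a polygon $P$ with a
  triangulation $T'_0$ and a projection to $S$.

  For $i=1,\ldots,k$, flip one after another in all lifts of $Q_i$ which are
  contained in $U_{i-1}$. By induction, the triangulation of $P$ agrees with
  $\tilde T_{i-1}$ on $U_{i-1}$ before round $i$, and with $\tilde T_i$ on
  $U_{i-1}\supset U_i$ after it. So all these flips are possible, and they are
  Delaunay flips. They include the flips in the quadrilaterals chosen above,
  because these lie in $U_k\subset U_{i-1}$.
\end{proof}

\section{The flip index}
\label{s.bound}

We can now prove the upper bounds. For the smallest angle, a single admissible
function is enough.

\begin{proof}[Proof of the bound in Theorem~\ref{t.angle}]
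  Let $h(x)=\min(x,\theta)$. Then $h'(0)=1$, and
  $\delta h(c)=h(\gamma(c))=\theta$ for every corner $c$ of $T$. By
  Proposition~\ref{p.packing}, at most $\gamma(c)/\theta-1$ oriented new edges
  start in $c$. Summing over the $3N$ corners gives $2k\leq N\pi/\theta-3N$.
\end{proof}

For Theorem~\ref{t.main} we choose a different function at each corner. The
result is a bound in which the cotangent is replaced by
\begin{equation*}
  w(\alpha)=\frac{\pi/2-\alpha}{\min(\alpha,\pi-\alpha)},\qquad 0<\alpha<\pi.
\end{equation*}
Like the cotangent, this function satisfies $w(\pi-\alpha)=-w(\alpha)$.

\begin{definition}
  The \emph{flip index} of a triangle $t$ with angles
  $\alpha_1,\alpha_2,\alpha_3$ is
  \begin{equation*}
    \flp(t)=w(\alpha_1)+w(\alpha_2)+w(\alpha_3)-\tfrac32.
  \end{equation*}
  The flip index $\flp(T)$ of a triangulation is the sum over its triangles.
\end{definition}

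For example, an equilateral triangle has flip index $0$, and half a square has
flip index $\frac12$.

\begin{theorem}
  \label{t.flp}
  Every Delaunay sequence starting from $T$ has length at most $\flp(T)$.
\end{theorem}

\begin{proof}
  For $x>0$ and $y\geq0$ let
  \begin{equation*}
    \kappa(x,y)=
    \begin{cases}
      \dfrac{y}{2x} & \text{if } y\leq x,\\[2ex]
      1-\dfrac{x}{2y} & \text{if } y\geq x.
    \end{cases}
  \end{equation*}
  Then
  \begin{equation}
    \label{e.kappa}
    \kappa(x,y)+\kappa(y,x)=1\qquad\text{for all } x,y>0.
  \end{equation}
  For a corner $c$ of $T$ with $\alpha=\alpha(c)$ and $\beta=\beta(c)$, define
  \begin{equation*}
    h_c(y)=\kappa(\alpha,y)+\kappa(\beta,y)-\kappa(\alpha+\beta,y).
  \end{equation*}
  The function $y\mapsto\kappa(x,y)$ is continuously differentiable. Its second
  derivative is $0$ for $y<x$ and $-x/y^3$ for $y>x$. So, apart from the three
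  break points, $h_c''(y)\leq0$ for $y<\alpha+\beta$ and $h_c''(y)=0$ for
  $y>\alpha+\beta$. Hence $h_c$ is admissible, with
  \begin{equation*}
    h_c'(0)=\frac12\Big(\frac1\alpha+\frac1\beta-\frac1{\alpha+\beta}\Big).
  \end{equation*}

  Let $\tilde c$ be any corner of $T$. Write
  $(x_1,x_2,x_3)=(\alpha,\beta,\alpha+\beta)$, let $(y_1,y_2,y_3)$ be the
  corresponding triple for $\tilde c$, and let $(s_1,s_2,s_3)=(1,1,-1)$.
  By~\eqref{e.kappa},
  \begin{equation*}
    \delta h_c(\tilde c)+\delta h_{\tilde c}(c)
    =\sum_{i,j}s_is_j\big(\kappa(x_i,y_j)+\kappa(y_j,x_i)\big)
    =(s_1+s_2+s_3)^2=1.
  \end{equation*}
  Give an oriented new edge from $c$ to $\tilde c$ the weight
  $\delta h_c(\tilde c)$. The two orientations of a new edge then have total
  weight $1$, so the sum of all weights is the length $k$ of the sequence. Apply
  Proposition~\ref{p.packing} at each corner $c$ with the function $h_c$. This
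  gives
  \begin{equation}
    \label{e.sum}
    k\leq\sum_c\Big(h_c'(0)\,\gamma(c)-h_c\big(\gamma(c)\big)\Big).
  \end{equation}

  It remains to evaluate the contribution of a triangle $t$ with angles
  $\alpha_1,\alpha_2,\alpha_3$. Summing over its three corners, we find
  \begin{align*}
    \sum_c h_c'(0)\,\gamma(c)
    &=\sum_{i}\Big(\frac{\pi-\alpha_i}{2\alpha_i}
      -\frac{\alpha_i}{2(\pi-\alpha_i)}\Big),\\
    \sum_c h_c\big(\gamma(c)\big)
    &=\sum_{i\neq j}\kappa(\alpha_i,\alpha_j)
      -\sum_i\kappa(\pi-\alpha_i,\alpha_i)
      =3-\sum_i\kappa(\pi-\alpha_i,\alpha_i).
  \end{align*}
  Moreover,
  \begin{equation*}
    \frac{\pi-\alpha}{2\alpha}-\frac{\alpha}{2(\pi-\alpha)}
    +\kappa(\pi-\alpha,\alpha)=w(\alpha)+\frac12.
  \end{equation*}
  Indeed, both sides equal $\frac{\pi-\alpha}{2\alpha}$ for
  $\alpha\leq\frac\pi2$, and $1-\frac{\alpha}{2(\pi-\alpha)}$ for
  $\alpha\geq\frac\pi2$. So $t$ contributes
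  $\sum_i(w(\alpha_i)+\frac12)-3=\flp(t)$ to~\eqref{e.sum}.
\end{proof}

The bound in Theorem~\ref{t.main} follows from Theorem~\ref{t.flp} by summing
the next inequality over the triangles.

\begin{lemma}
  \label{l.compare}
  Every triangle satisfies $\flp(t)\leq\frac\pi8\hrm(t)-\frac52$.
\end{lemma}

\begin{proof}
  Put $d(\alpha)=\frac\pi2\cot\alpha-w(\alpha)$. We have to show that
  $d(\alpha_1)+d(\alpha_2)+d(\alpha_3)\geq1$. The function
  \begin{equation}
    \label{e.mu}
    \mu(x)=\frac1x-\cot x=\sum_{j=1}^\infty\frac{2x}{j^2\pi^2-x^2}
  \end{equation}
  is convex on $[0,\pi)$, with $\mu(0)=0$ and $\mu(\frac\pi2)=\frac2\pi$. For
  $\alpha\leq\frac\pi2$ we have $d(\alpha)=1-\frac\pi2\mu(\alpha)$, and
  convexity gives $d(\alpha)\geq1-2\alpha/\pi$. This settles the case in which
  no angle is obtuse. If $\alpha_3$ is obtuse, then
  $d(\alpha_3)=-d(\alpha_1+\alpha_2)$, and
  \begin{equation*}
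    d(\alpha_1)+d(\alpha_2)+d(\alpha_3)
    =1+\frac\pi2\big(\mu(\alpha_1+\alpha_2)-\mu(\alpha_1)-\mu(\alpha_2)\big)
    \geq1,
  \end{equation*}
  because a convex function vanishing at $0$ is superadditive.
\end{proof}

\section{Extremal triangulations}
\label{s.sharp}

All three bounds are attained near every triangulation of a regular polygon. The
flips in the following construction are those of the familiar incremental
algorithm, applied to its worst insertion order. Let
\begin{equation*}
  k_n=\frac{(n-2)(n-3)}{2}.
\end{equation*}

\begin{proposition}
  \label{p.regular}
  Let $T$ be any triangulation of the regular $n$-gon by diagonals, $n\geq3$. By
  arbitrarily small displacements of the vertices one obtains triangulated
  convex polygons $T^\varepsilon$ with a Delaunay sequence of length $k_n$.
\end{proposition}

\begin{proof}
  Let the polygon be inscribed in the unit circle. By cutting off ears, number
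  its vertices $z_1,\ldots,z_n$ so that, for $j\leq n-3$, the polygon
  $\conv\{z_j,\ldots,z_n\}$ is a union of triangles of $T$, only one of which
  contains $z_j$. Let $z_j^\varepsilon=(1-\varepsilon^j)z_j$ and
  $P_j=\conv\{z_j^\varepsilon,\ldots,z_n^\varepsilon\}$. For small
  $\varepsilon>0$ the points are in strictly convex position, and $T$ induces a
  triangulation $T^\varepsilon$ of $P_1$. A circle through three of the points
  with indices greater than $j$ lies within $O(\varepsilon^{j+1})$ of the unit
  circle. So $z_j^\varepsilon$ is inside it if $\varepsilon$ is small.

  For $j=n-3,\ldots,1$, do the following. As long as $z_j^\varepsilon$ is not
  joined to all other vertices of $P_j$, some triangle of $P_j$ at
  $z_j^\varepsilon$ has a diagonal of $P_j$ as its opposite side. This diagonal
  is not locally Delaunay, by the previous paragraph. Flip it. The earlier
  stages took place inside $P_{j+1}$, so the degree of $z_j^\varepsilon$ in
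  $P_j$ is $2$ at the beginning of stage $j$. It grows by one with each flip,
  and it is $n-j$ at the end. The total number of flips is
  $\sum_{j=1}^{n-3}(n-j-2)=k_n$.
\end{proof}

In a triangulation $T$ of the regular $n$-gon, the two angles opposite a
diagonal add up to $\pi$, and the angle opposite each side is $\pi/n$. The terms
of the diagonals therefore cancel in both indices. With $N=n-2$ we get
\begin{equation}
  \label{e.regular}
  \flp(T)=n\Big(\frac n2-1\Big)-\frac32(n-2)=k_n,
  \qquad
  \hrm(T)=4n\cot\frac\pi n.
\end{equation}

\begin{proof}[Proof of sharpness in Theorems~\ref{t.main} and~\ref{t.angle}]
  The smallest angle of $T$ is $\pi/n$, so~\eqref{e.angle} equals $k_n$. The
  series~\eqref{e.mu} gives $\mu(x)\geq x/3$. Hence
  \begin{equation*}
    \frac\pi8\hrm(T)-\frac52N
    =k_n+2-\frac{\pi n}{2}\,\mu\Big(\frac\pi n\Big)
    \leq k_n+2-\frac{\pi^2}{6}<k_n+\frac12.
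  \end{equation*}
  By continuity, both~\eqref{e.main} and~\eqref{e.angle} are less than
  $k_n+\frac12$ for $T^\varepsilon$ if $\varepsilon$ is small. They are at least
  $k_n$, because $T^\varepsilon$ admits $k_n$ Delaunay flips. So their integer
  part is $k_n$. Two copies of $T^\varepsilon$ glued along the boundary form a
  PF sphere with $2(n-2)$ triangles and a Delaunay sequence of length $2k_n$.
  Both bounds double, so they remain less than $2k_n+1$.
\end{proof}

The flip index is optimal in a stronger sense: it cannot be improved for any
shape of triangle.

\begin{theorem}
  \label{t.minimal}
  Let $g$ be a continuous function on similarity classes of triangles with
  $g\leq\flp$. Suppose that for every triangulation $T$ of a convex polygon,
  $\sum_{t\in T}g(t)$ bounds the length of the Delaunay sequences starting from
  $T$. Then $g=\flp$.
\end{theorem}

\begin{proof}
  A triangle whose angles are rational multiples of $\pi$ is similar to a face
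  of a triangulation $T$ of some regular $n$-gon. By
  Proposition~\ref{p.regular}, continuity and~\eqref{e.regular},
  \begin{equation*}
    k_n\leq\sum_{t\in T}g(t)\leq\sum_{t\in T}\flp(t)=k_n.
  \end{equation*}
  So $g=\flp$ on every face of $T$. Such triangles are dense.
\end{proof}

\paragraph{The order of the flips.}
In the examples above the flips are made in an unfavorable order, and $\hrm(T)$
is of order $N^2$. Twisted strips show that the linear dependence on $\hrm(T)$
is unavoidable in any order, and for all relative sizes of $N$ and $\hrm(T)$.
Twisted triangulations of tori appear in~\cite{DST}, and a lower bound in terms
of edge lengths is in~\cite{Du1}.

\begin{proposition}
  \label{p.torus}
  For all integers $m,\tau\geq1$ there is a triangulation $T$ of a flat torus
  with $N=2m$ triangles and $16m\tau<\hrm(T)\leq16m(\tau+1)$, from which every
  complete run of the algorithm makes at least
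  $m\tau\geq\frac1{16}\hrm(T)-\frac12N$ flips.
\end{proposition}

\begin{proof}
  Let $S=\R^2/(m\Z\times\tau\Z)$, let $V$ be the image of the lattice
  $\Z\times\tau\Z$, and let $T$ have the edge vectors $(1,0)$, $(\tau,\tau)$ and
  $(\tau+1,\tau)$ at each vertex. Each triangle has harmonic index
  $8\tau+4+4/\tau$, which gives the bounds on $\hrm(T)$.

  Every triangle has a horizontal side of length $1$ and height $\tau\geq1$. The
  angle opposite this side is acute, so horizontal edges are not flipped, and
  this description remains valid during the run. The other $2m$ edges have
  vectors $(s,\tau)$ with $s\in\Z$. A flip takes place in a strictly convex
  quadrilateral, which must be a parallelogram with two horizontal unit sides.
  It therefore changes one of the numbers $s$ by $2$. Initially their sum is
  $m(2\tau+1)$. The final triangulation refines the Delaunay
  tessellation~\cite[Sec.~2]{BS}, which consists of $m$ rectangles of size
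  $1\times\tau$. So the final sum is at most $m$, and there are at least $m\tau$
  flips.
\end{proof}

\begin{remark}
  If the flips are made in the best possible order, the worst case constant in
  front of $\hrm(T)$ thus lies between $\frac1{16}$ and $\frac\pi8$. We have not
  determined it. Also, a bound that is optimal in terms of angles need not be
  the best one for each individual surface. On a fixed flat torus, $\hrm(T)$ can
  grow quadratically with the longest edge, and then the bound of~\cite{Du1} is
  better than~\eqref{e.main}.
\end{remark}

\section{Computing the discrete Laplace-Beltrami operator}
\label{s.Laplace}

Let $\mathcal S$ be a finite simplicial surface in $\R^3$, and let $T$ be the
triangulation given by its $N$ faces. The cotan Laplacian of $T$ is
\begin{equation*}
  \Delta_Tf(x_i)=\sum_{j}\nu_{ij}\,\big(f(x_i)-f(x_j)\big),
\end{equation*}
where the sum runs over the edges $x_ix_j$, and $\nu_{ij}$ is half the sum of
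the cotangents of the angles opposite $x_ix_j$. The discrete Laplace-Beltrami
operator of~\cite{BS} is given by the same formula on an intrinsic Delaunay
triangulation. In practice it is obtained by flipping edges~\cite{FSSB}. The
cost of this can be read off from the diagonal of $\Delta_T$.

\begin{proposition}
  The edge flipping algorithm reaches an intrinsic Delaunay triangulation of
  $\mathcal S$ after at most $\frac\pi2\tr\Delta_T-\frac52N$ flips. Given the
  adjacencies and edge lengths of $T$, the discrete Laplace-Beltrami operator
  can be computed with $O(\tr\Delta_T)$ arithmetic operations, comparisons and
  square roots.
\end{proposition}

\begin{proof}
  Since $T$ has no loops, $\tr\Delta_T$ is twice the sum of the edge weights.
  This is the sum of the cotangents of all angles, that is, $\frac14\hrm(T)$. So
  the first claim is Theorem~\ref{t.main}. For the second, keep a list of edges
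  to be tested. It initially holds all interior edges, and each flip adds at
  most four. A test, a flip, and the evaluation of a weight each take a bounded
  number of operations on edge lengths. The total is $O(N+k)$ for $k$ flips, and
  $k+\frac52N\leq\frac\pi2\tr\Delta_T$.
\end{proof}

In particular, the computation takes linear time on every family of simplicial
surfaces whose triangles have bounded mean harmonic index, whatever the vertex
degrees, the topology or the variation in the size of the triangles. For
extremely thin triangles, methods other than flipping can be faster.
Dubois~\cite{Du2} computes the Delaunay tessellation of a closed PF surface in
time polynomial in $N$ and in the logarithm of an aspect ratio of $T$. By
Proposition~\ref{p.torus}, no order of Delaunay flips achieves this on all PF
surfaces.

\end{document}
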